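\documentclass[11pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}\def\T{\mathbb{T}}\def\Z{\mathbb{Z}}
\def\1{\mathbf{1}}\def\dist{\mathsf{d}}
\def\Bcal{\mathcal{B}}\def\Dcal{\mathcal{D}}
\def\Var{\operatorname{Var}}

\title{\bf Semiparametric efficiency for reversible diffusions\\ in every dimension and at every H\"older smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of nonlinear functionals from a continuous record, of length $T$, of a periodic reversible diffusion with unknown potential. We prove that every smooth integral functional of the invariant density or of the potential, including the entropy, can be estimated at rate $\sqrt T$ with the efficient variance. This holds in every dimension $d$, uniformly over H\"older balls of any positive order, and one estimator works for all orders. The smoothness threshold $d/4$ known from density estimation therefore has no counterpart for these diffusions. A threshold $(d-4)/4$ does appear in the Gaussian shift experiment that describes their local asymptotics, and below it the two experiments are not asymptotically equivalent. The estimator learns the statistics of the unresolved part of the potential from the short-time behaviour of the path.
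\end{abstract}

\tableofcontents

\section{Introduction}

Consider the diffusion process in $\R^d$ governed by
\begin{equation}\label{Eq:SDE}
dX_t=\nabla B(X_t)\,dt+dW_t,\qquad X_0=x_0,
\end{equation}
where $W$ is a standard Brownian motion and $B$ is an unknown one-periodic potential. The process is reversible, and modulo $\Z^d$ it has invariant density
\[
\mu_B=\frac{e^{2B}}{\int_{\T^d}e^{2B}}.
\]
From the trajectory $X^T=(X_t:0\le t\le T)$ we wish to estimate quantities such as the entropy functional $\int\mu_B\log\mu_B$, the integrals $\int\mu_B^q$, or $\int B^2$. We ask how smooth $B$ must be for this to be possible at rate $\sqrt T$ and with the smallest possible asymptotic variance.

Giordano and Ray \cite{GR25} identified the information bounds for these problems. They also proved Bernstein--von Mises theorems showing that Gaussian and Besov--Laplace posteriors attain them. Their results for these priors require more than $d+1$ derivatives of $B$, and they note the lack of frequentist counterparts when $d\ge2$.

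There are good reasons to expect the required smoothness to grow with $d$. For independent observations from a $\beta$-smooth density, nonlinear integral functionals can in general be estimated at the parametric rate only if $\beta\ge d/4$ \cite{BR88,BM95}. A diffusion path is somewhat more informative: for $d\ge3$, its invariant density can be estimated at rate $T^{-\beta/(2\beta+d-2)}$ \cite{DR07,S18}. Arguments that neglect a quadratic remainder then need $\beta>d/2-1$. Higher-order bias corrections can do better. However, in the Gaussian shift experiment given by the local asymptotic normality (LAN) expansion of \eqref{Eq:SDE}, no method reaches the rate $\sqrt T$ for $\int B^2$ when $\beta<(d-4)/4$.

Our main result is that for the diffusion itself there is no threshold. In every dimension, smooth integral functionals of $\mu_B$ can be estimated efficiently, uniformly over H\"older balls of arbitrarily small order $\beta>0$ (Theorem \ref{Thm:Main}). This covers all the examples of functionals listed in \cite{GR25}, with bounded weights in the linear case, and it yields asymptotically exact confidence intervals. It also shows that the diffusion and its Gaussian approximation are not equivalent when $\beta<(d-4)/4$ (Theorem \ref{Thm:Gauss}). For $d>12$ that range contains the twice differentiable potentials, so the phenomenon does not depend on admitting singular drifts.

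The source of the extra information can be seen for $B(x)=\epsilon\cos(2\pi nx_1)$. At time lags much longer than $n^{-2}$, the first coordinate of $X$ has diffusivity
\[
\Big(\int e^{2B}\int e^{-2B}\Big)^{-1}=1-4\int B^2+O(\epsilon^4),
\]
while at infinitesimal lags its diffusivity is one. The increments of the path thus reveal the size of the oscillation, even when they cannot locate its crests. This slowing down by a rough potential is classical \cite{Z88}, and in multiscale estimation it is known as a source of bias \cite{PS07}. It only concerns the second-order term, which is far from enough here. We need to recover the Taylor expansion of the functional to an order of about $d/\beta$, for potentials that oscillate at all scales simultaneously.

Nonparametric inference for multidimensional diffusions is studied in \cite{DR07,S18,NR20,GR22} for continuous records, and in \cite{HR25,N24,ABJN24} for discrete ones. For efficient estimation of functionals when $d=1$, see \cite{KY07}. The semiparametric Bernstein--von Mises theory used in \cite{GR25} goes back to \cite{CR15}; recent developments include \cite{DuR26,Ro26}. For independent data, efficient estimators of integral functionals are constructed in \cite{BR88,BM95,L96,KP96,RLTV08,BSY19}, all under smoothness conditions that grow with the dimension. The idea that a single trajectory determines the statistics of an environment which it cannot map is familiar from random walks in random environments \cite{AE04,DL18}. Our environment is deterministic and has no stationarity. To our knowledge, the absence of a smoothness threshold in \eqref{Eq:SDE} has not been observed before.

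As in \cite{BR88,BM95,KP96,RLTV08}, we expand the functional about a pilot estimate and estimate the terms of the expansion with very little bias. The usual device is to look for near-coincidences between independent parts of the sample, and these are too rare at fine scales. We use instead short pieces of a single path, weighted so that they visit several nearby locations in a prescribed order. The law of such a piece depends on the unknown potential, which creates new bias terms. The central step is to find a class of multilinear forms that contains the target, whose members can all be estimated to leading order, and that also contains the resulting bias terms. The bias can then be removed one order at a time. The class is defined by bounds over spanning trees, in the manner of power counting in perturbative renormalisation \cite{GN85}. The resolvent expansion that we use is of the type introduced by Meyers \cite{M63}.

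\paragraph{Notation.} We identify functions on $\T^d=\R^d/\Z^d$ with their periodic extensions, and measures with their densities. For $0<\beta<1$ we set
\[
\|g\|_{C^\beta}=\|g\|_\infty+\sup_{0<|x-y|\le1}\frac{|g(x)-g(y)|}{|x-y|^\beta},
\]
and for $\beta\ge1$ we use the usual H\"older norms. The parameter sets are
\[
\Bcal(\beta,M)=\Big\{B:\T^d\to\R:\ \int B=0,\ \|B\|_{C^\beta}\le M\Big\}.
\]
For a kernel $g$ on $\R^d$ and $r>0$, we write $g_r(x)=r^{-d}g(x/r)$. A dyadic number is an integer power of two. The letter $C$ denotes constants that may change from line to line.

\section{Main results}

\subsection{Reversible diffusions with H\"older potentials}

Let $\rho:\R^d\to[1/K,K]$ be continuous. We denote by $P_x^\rho$ the law, started at $x$, of the diffusion with generator $(2\rho)^{-1}\nabla\cdot(\rho\nabla)$. It is the process associated with the Dirichlet form $\frac12\int|\nabla g|^2\rho$ on $L^2(\rho)$. For $\rho=\mu_B$ and $B\in C^2$ it solves \eqref{Eq:SDE}. For rougher $B$ we take it as the meaning of \eqref{Eq:SDE}, and we write $P_{B,x_0}=P_{x_0}^{\mu_B}$.

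We use the following standard facts, whose constants depend only on $d$ and $K$. The process has a continuous transition density with two-sided Gaussian bounds \cite{A67,SC92}. In particular
\begin{equation}\label{Eq:Exit}
P_x^\rho\Big(\sup_{s\le t}|X_s-x|>r\Big)\le Ce^{-r^2/(Ct)}.
\end{equation}
If $\rho$ and $\rho'$ are proportional on a ball, the two processes have the same law until they leave it \cite[Section 4.4]{FOT11}. If $\rho$ is a probability density on $\T^d$, the Gaussian lower bound gives Doeblin's condition for the process modulo $\Z^d$, so that
\begin{equation}\label{Eq:Mixing}
\sup_x\big\|P_x^\rho(X_t\in\cdot)-\rho\big\|_{\rm TV}\le Ce^{-t/C}.
\end{equation}
Finally, the Poincar\'e inequality gives, for the stationary process,
\begin{equation}\label{Eq:Gap}
\Var\Big(\frac1S\int_0^Sg(X_t)\,dt\Big)\le\frac CS\|g\|_{L^2(\T^d)}^2 .
\end{equation}

\subsection{A general efficiency theorem}

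We consider functionals of the form
\begin{equation}\label{Eq:Psi}
\Psi(B)=\int_{\T^d}\Phi(x,\mu_B(x))\,dx .
\end{equation}

\begin{condition}\label{Cond:Phi}
The function $\Phi(x,u)$ is Borel on $\T^d\times(0,\infty)$ and infinitely differentiable in $u$. For all $j\ge0$ and $K\geq 1$, the derivative $\partial_u^j\Phi$ is bounded on $\T^d\times[1/K,K]$.
\end{condition}

No continuity in $x$ is assumed. Define
\[
f_B(x)=\partial_u\Phi(x,\mu_B(x))-\int\partial_u\Phi(y,\mu_B(y))\mu_B(y)\,dy,\qquad \psi_B=2\mu_Bf_B .
\]
The derivative of $\Psi$ at $B$ in the direction $g$ is $\int\psi_Bg$, and the squared LAN norm of $g$ is $\int|\nabla g|^2\mu_B$. The information bound of \cite{GR25} is therefore
\begin{equation}\label{Eq:Sigma}
\sigma_B^2=\sup\Big\{\Big(\int\psi_Bg\Big)^2:\ g\in H^1(\T^d),\ \int|\nabla g|^2\mu_B\le1\Big\}.
\end{equation}

\begin{theorem}[Efficient estimation]\label{Thm:Main}
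Let $d\ge1$ and let $\Phi$ satisfy Condition \ref{Cond:Phi}. There are estimators $\hat\Psi_T=\hat\Psi_T(X^T)$ such that, for every $\beta>0$, $M>0$ and $\epsilon>0$, as $T\to\infty$,
\begin{equation}\label{Eq:Main}
\sup_{B\in\Bcal(\beta,M)}\sup_{x_0}P_{B,x_0}\bigg(\sqrt T\,\Big|\hat\Psi_T-\Psi(B)-\frac1T\int_0^Tf_B(X_t)\,dt\Big|>\epsilon\bigg)\to0 .
\end{equation}
In particular, for every H\"older continuous potential $B$,
\[
\sqrt T\big(\hat\Psi_T-\Psi(B)\big)\to^d N(0,\sigma_B^2).
\]
\end{theorem}

\begin{corollary}\label{Cor:CI}
There are estimators $\hat\sigma_T$ such that, for every H\"older continuous $B$ with $\sigma_B>0$, the interval $\hat\Psi_T\pm z_{1-\alpha/2}\hat\sigma_T/\sqrt T$ contains $\Psi(B)$ with probability tending to $1-\alpha$. Here $z_{1-\alpha/2}$ is the standard normal quantile.
\end{corollary}

\begin{remark}[Efficiency]
Let $u_B$ solve $-\nabla\cdot(\mu_B\nabla u_B)=\psi_B$, so that $\sigma_B^2=\int|\nabla u_B|^2\mu_B$. If $B\in C^2$, then $u_B\in W^{2,p}$ for all $p<\infty$, and the It\^o--Krylov formula gives
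\[
\frac1T\int_0^Tf_B(X_t)\,dt=\frac1T\int_0^T\nabla u_B(X_t)\cdot dW_t+O(1/T).
\]
Thus \eqref{Eq:Main} is the expansion that characterises efficient estimators in \cite{GR25}. It holds uniformly over whole H\"older balls, and so in particular along local alternatives.
\end{remark}

The functionals \eqref{Eq:Psi} are bounded on $\Bcal(\beta,M)$. By the delta method, the conclusion of Theorem \ref{Thm:Main} therefore extends to any smooth function of finitely many of them, with the influence function given by the chain rule.

\begin{example}[Entropy and powers of the invariant density]
The choice $\Phi=u\log u$ gives $\int\mu_B\log\mu_B$. The choice $\Phi=u^q$ gives $\int\mu_B^q$ for any real $q$, including $q=1/2$.
\end{example}

\begin{example}[Linear functionals]
Let $g$ be bounded and measurable. Then $\Phi=g(x)u$ gives $\int g\mu_B$, and $\Phi=\frac12(g(x)-\int g)\log u$ gives $\int gB$. In \cite{GR25} the representor $\psi_B$ needs Sobolev regularity greater than $(d/2-1)_+$. None is needed here.
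\end{example}

\begin{example}[Powers of the potential]\label{Ex:Power}
We have $2B=\log\mu_B-\int\log\mu_B$. Hence, for a positive integer $q$, $\int B^q$ is a polynomial in the functionals $\int(\log\mu_B)^j$, $j\le q$. The logarithm of the partition function, $\log\int e^{2B}=-\int\log\mu_B$, is covered as well.
\end{example}

\subsection{Construction of the estimator}\label{Sec:Estimator}

On a small ball, $\mu_B$ is proportional to $1+a$ with $a$ small. We magnify the ball and ask for a nearly unbiased estimator of $a(0)^k$, based on one path started at the centre. We allow ourselves to use integrals of $a$ against bounded kernels, since these can be estimated from other parts of the record. Write $E^a$ for expectation when the path $\omega$ has law $P_0^{1+a}$.

\begin{theorem}[Local estimation of powers]\label{Thm:Local}
Let $0<\beta<1$ and let $2\le k<m$ be integers. There is a constant $C_0=C_0(d,\beta,m)$ with the following property. Let $D>C_0$, let $L\ge L_0(d,\beta,m,D)$, and put $\eta=L^{-D}$. Then there are Borel functions
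\[
F_{k,l}(\omega;z),\qquad \omega\in C([0,L^{C_0}],\R^d),\quad z=(z_1,\dots,z_l)\in(\R^d)^l,\quad 0\le l<m,
\]
which are bounded by $L^{C_0}$ and vanish unless $|z_j|\le L^{C_0}$ for all $j$. For every $a:\R^d\to\R$ with $\|a\|_{C^\beta}\le\eta$, they satisfy
\begin{align}
\bigg|\sum_{l=0}^{m-1}\int E^aF_{k,l}(\omega;z)\prod_{j=1}^la(z_j)\,dz-a(0)^k\bigg|&\le L^{C_0}\eta^m,\label{Eq:LocalBias}\\
\sup_{z\in\R^d}\big|E^aF_{k,1}(\omega;z)\big|&\le L^{C_0}\eta .\label{Eq:LocalSmall}
\end{align}
\end{theorem}

The essential feature is that $C_0$ does not depend on $D$. The bias can thus be an arbitrarily large power of $\eta$, while the statistics are bounded by an arbitrarily small power of $1/\eta$.

We now define the estimator for given $0<\beta\le1/2$ and $M\ge1$. Set
\[
\ell=\frac1{\lceil T^{1/(4d)}\rceil},\qquad \eta=\ell^{\beta/2},\qquad m=\lceil 8d/\beta\rceil,\qquad L=\eta^{-1/D},
\]
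where $D=D(d,\beta)$ is a large constant fixed in the proof. Divide $[0,T]$ into $m$ blocks of length $T_0=T/\log T$, numbered $0,\dots,m-1$, followed by a main block of length $T_1+1$. Each block is preceded by a gap of length $\log^2T$, so that $T_1/T\to1$. Let $\mu^{(j)}$ be the normalised occupation measure of block $j$ on $\T^d$. Write $(Y_t:0\le t\le T_1+1)$ for the path in the main block.

The pilot $\hat\mu$ is the histogram of $\mu^{(0)}$ on the grid of side $\ell$. We replace it by the constant $1$ if it does not take all its values in $[e^{-5M},e^{5M}]$. Define
\[
\Xi(x,s)=\frac{\Phi(x,(1+s)\hat\mu(x))-\Phi(x,\hat\mu(x))-s\hat\mu(x)\,\partial_u\Phi(x,\hat\mu(x))}{(1+s)\hat\mu(x)},
\]
and let $b_k(x)=\partial_s^k\Xi(x,0)/k!$. These coefficients are bounded, and $b_0=b_1=0$. Put
\[
H_l(x,\omega;z)=\sum_{k=2}^{m-1}b_k(x)F_{k,l}(\omega;z),\qquad \omega^t_s=\frac{Y_{t+\ell^2s}-Y_t}{\ell}.
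\]
For $1\le j<m$, extend $\mu^{(j)}$ periodically and define a signed measure $\hat a_x^{(j)}$ on $\R^d$ by
\[
\int g\,d\hat a_x^{(j)}=\frac1{\ell^d\hat\mu(x)}\int g\Big(\frac{y-x}\ell\Big)\mu^{(j)}(dy)-\int g(z)\,dz .
\]
The estimator is
\begin{equation}\label{Eq:Estimator}
\int\big[\Phi(x,\hat\mu(x))-\hat\mu(x)\,\partial_u\Phi(x,\hat\mu(x))\big]dx+\frac1{T_1}\int_0^{T_1}\partial_u\Phi(Y_t,\hat\mu(Y_t))\,dt+\hat S,
\end{equation}
with the correction
\begin{equation}\label{Eq:Correction}
\hat S=\frac1{T_1}\int_0^{T_1}\sum_{l=0}^{m-1}\int H_l(Y_t,\omega^t;z)\prod_{j=1}^l\hat a_{Y_t}^{(j)}(dz_j)\,dt .
\end{equation}
The first two terms of \eqref{Eq:Estimator} form the usual one-step estimator. The third removes its bias, and its own fluctuations turn out to be $o_P(T^{-1/2})$. The dependence on $(\beta,M)$ is removed by a diagonal argument.

\subsection{Comparison with the Gaussian shift experiment}

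The LAN expansion at $B=0$ corresponds to observing
\begin{equation}\label{Eq:White}
dZ(x)=\nabla B(x)\,dx+T^{-1/2}\,d\mathbb W(x),\qquad x\in\T^d,
\end{equation}
where $\mathbb W$ is an $\R^d$-valued white noise. For sufficiently smooth potentials, Dalalyan and Rei\ss{} \cite{DR07} proved that ergodic diffusions are locally asymptotically equivalent to experiments of this kind. Theorem \ref{Thm:Main} cannot be obtained through such an approximation.

\begin{theorem}\label{Thm:Gauss}
Let $d\ge5$, $0<\beta<(d-4)/4$, $M>0$ and $4\beta/(4\beta+d-4)<\gamma<1/2$. Consider testing
\[
B=0\qquad\text{against}\qquad B\in\Bcal(\beta,M),\quad\int B^2\ge T^{-\gamma}.
\]
The minimax sum of the two error probabilities tends to $0$ in the diffusion experiment, and to $1$ in the experiment \eqref{Eq:White}. In particular, the two experiments are not asymptotically equivalent over $\Bcal(\beta,M)$ in the sense of Le Cam.
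\end{theorem}

The statement about \eqref{Eq:White} is a standard lower bound (cf.\ \cite{IS03}). What is new is that the diffusion does better.

\section{Discussion}

Theorem \ref{Thm:Main} shows that efficient inference on smooth integral functionals in model \eqref{Eq:SDE} needs only H\"older continuity of the potential. The condition that the square of a nonparametric rate be $o(T^{-1/2})$ is a restriction of first-order methods. The lower threshold $(d-4)/4$ is a restriction of the Gaussian approximation. Neither is a restriction of the model.

The result is asymptotic. The rate does not depend on $d$ or $\beta$, but the constants in our proof grow very quickly with $d/\beta$. We do not propose \eqref{Eq:Estimator} as a practical algorithm, and we have not implemented it.

The result is also frequentist. The estimator $\hat\Psi_T$ is an efficient centring that could be used in posterior corrections such as those of \cite{CR15,YFHR25}. We do not prove that the uncorrected posterior of a natural prior satisfies a Bernstein--von Mises theorem at this regularity.

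Finally, the construction uses time lags that are a large negative power of $T$, and it uses the fact that the diffusion coefficient is known. We do not know the smoothness needed at a fixed sampling interval. Periodicity enters only through mixing and the bounds on $\mu_B$, and Theorem \ref{Thm:Local} does not involve it. That theorem may therefore be useful for confining potentials on $\R^d$ as well.

\section{Proofs}

\subsection{Proof of Theorem \ref{Thm:Main}: efficient estimation}

Fix $0<\beta\le1/2$ and $M\ge1$. We first prove \eqref{Eq:Main} for the estimator \eqref{Eq:Estimator}, taking Theorem \ref{Thm:Local} as given. Write $\mu=\mu_B$. All bounds are uniform in $B\in\Bcal(\beta,M)$ and $x_0$. The exponents in the finitely many factors $L^C$ below depend only on $d$ and $\beta$. We fix $D$ so large that each of these factors is at most $\eta^{-1/2}$. Note that $\eta^m\le1/T$, that $\eta\ge cT^{-1/16}$ for some $c>0$, and that $\ell^{-d}\le CT^{1/4}$.

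By \eqref{Eq:Mixing}, the joint law of the blocks on $\T^d$ is within total variation distance $o(1)$ of the law of independent stationary paths. The increments $\omega^t$ are determined by the path on $\T^d$. We may therefore work with independent stationary blocks in steps (i)--(iv).

\medskip
(i) \emph{The pilot and the local coefficients.} By \eqref{Eq:Gap}, the histogram has variance at most $C\ell^{-d}/T_0$ on each of its $\ell^{-d}$ cells. Its bias is $O(\ell^\beta)$. Chebyshev's inequality and a union bound give
\begin{equation}\label{Eq:Pilot}
\|\hat\mu-\mu\|_\infty\le C\ell^\beta
\end{equation}
outside an event of probability $O(\ell^{-2d-2\beta}/T_0)=o(1)$. We condition on block $0$ and assume \eqref{Eq:Pilot}.

Let $\Lambda=L^{C_0+1}$. Let $\kappa$ be a smooth cut-off function, equal to $1$ on the unit ball and supported in the ball of radius $2$. Set
\[
a_x(z)=\kappa(z/\Lambda)\Big(\frac{\mu(x+\ell z)}{\hat\mu(x)}-1\Big).
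\]
Then $\|a_x\|_{C^\beta}\le C(\ell\Lambda)^\beta\le\eta$ for large $T$. Given $Y_t=x$, the path $\omega^t$ has law $P_0^{\mu(x+\ell\,\cdot)}$. This law agrees with $P_0^{1+a_x}$ until the path leaves the ball of radius $\Lambda$. By \eqref{Eq:Exit}, that happens before time $L^{C_0}$ with probability at most $e^{-L}$. Hence \eqref{Eq:LocalBias} and \eqref{Eq:LocalSmall} hold, with an additional factor $2$ on the right, for $a=a_x$ and the conditional law of $\omega^t$.

By the definition of $\Xi$ and Taylor's theorem,
\begin{align}
\Psi(B)&=\int\big[\Phi(x,\hat\mu)+\partial_u\Phi(x,\hat\mu)(\mu-\hat\mu)\big]dx+S,\label{Eq:Taylor}\\
S&:=\int\Xi(x,a_x(0))\mu(x)\,dx=\int\sum_{k=2}^{m-1}b_k(x)a_x(0)^k\mu(x)\,dx+O(\eta^m).\nonumber
\end{align}
We shall show that $\hat S-S=o_P(T^{-1/2})$.

\medskip
(ii) \emph{A variance bound.} Let $U_t=U(Y_t,\omega^t)$, where $U$ depends on $\omega$ only up to time $L^{C_0}$. Suppose that $|U|\le K$ and $|E(U_t\mid Y_t)|\le K'$. Put $\delta=\ell^2L^{C_0}\le1$. The covariance of $U_t$ and $U_{t'}$ is at most $K^2$ in absolute value. When $t'\ge t+\delta$, the Markov property and \eqref{Eq:Mixing} bound it by $CKK'e^{-(t'-t-\delta)/C}$. Therefore
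\begin{equation}\label{Eq:Window}
\Var\Big(\frac1{T_1}\int_0^{T_1}U_t\,dt\Big)\le\frac{C(K^2\delta+KK')}{T}.
\end{equation}

\medskip
(iii) \emph{The correction.} On the ball of radius $L^{C_0}$, write $\hat a_x^{(j)}(dz)=a_x(z)\,dz+\xi_x^{(j)}(dz)$. The measures $\xi_x^{(j)}$ are centred and independent over $j$. Let $g$ be bounded and supported in this ball in each of its $p$ variables. Applying \eqref{Eq:Gap} to one block at a time gives, for distinct $j_1,\dots,j_p$,
\begin{equation}\label{Eq:Tensor}
E\Big(\int g\,d\xi_x^{(j_1)}\cdots d\xi_x^{(j_p)}\Big)^2\le\Big(\frac{C\ell^{-d}}{T_0}\Big)^p\|g\|_{L^2}^2 .
\end{equation}
Expand the products in \eqref{Eq:Correction}, and sort the terms by the number $p$ of factors $\xi$.

The terms with $p=0$ add up to the time average of
\[
U_t=\sum_l\int H_l(Y_t,\omega^t;z)\prod_ja_{Y_t}(z_j)\,dz .
\]
We have $|U_t|\le L^C$, and \eqref{Eq:LocalBias} gives
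\[
E(U_t\mid Y_t=x)=\sum_{k=2}^{m-1}b_k(x)a_x(0)^k+O(L^C\eta^m).
\]
The time average therefore has mean $S+O(L^C\eta^m)=S+o(T^{-1/2})$. Since the conditional mean is $O(L^C\eta^2)$, \eqref{Eq:Window} bounds its variance by $L^C(\ell^2+\eta^2)/T=o(1/T)$.

For a term with $p\ge2$, condition on the main block and use \eqref{Eq:Tensor} and Minkowski's inequality. Its $L^2$-norm is at most $L^C\ell^{-d}/T_0=o(T^{-1/2})$.

A term with $p=1$ is specified by indices $1\le j\le l$. It equals $\int_{\T^d}\Gamma\,d(\mu^{(j)}-\mu)$, where $\Gamma(y)$ is the time average of
\[
\Gamma_t(y)=\frac1{\ell^d\hat\mu(Y_t)}\int H_l(Y_t,\omega^t;z)\Big|_{z_j=(y-Y_t)/\ell}\ \prod_{i\ne j}a_{Y_t}(z_i)\,dz_i .
\]
Here we take the representative of $y$ nearest to $Y_t$. We have $|\Gamma_t|\le L^C\ell^{-d}$, and
\[
|E(\Gamma_t(y)\mid Y_t)|\le L^C\eta\,\ell^{-d}\,\1\{|y-Y_t|\le\ell L^{C_0}\}.
\]
For $l=1$ this follows from \eqref{Eq:LocalSmall}. For $l\ge2$ it follows from the presence of a factor $a_{Y_t}$. Integrating over the bounded density of $Y_t$ gives $|E\Gamma(y)|\le L^C\eta$, while \eqref{Eq:Window} gives $\Var\Gamma(y)\le L^C\ell^{-2d}/T$. As $\Gamma$ is independent of block $j$, \eqref{Eq:Gap} bounds the second moment of the term by
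\[
\frac C{T_0}E\|\Gamma\|_{L^2}^2\le\frac{L^C(\eta^2+T^{-1/2})}{T_0}=o(1/T).
\]
This proves that $\hat S-S=o_P(T^{-1/2})$.

\medskip
(iv) \emph{The linear term.} By \eqref{Eq:Taylor}, the error of the estimator \eqref{Eq:Estimator} is
\[
\frac1{T_1}\int_0^{T_1}\partial_u\Phi(Y_t,\hat\mu(Y_t))\,dt-\int\partial_u\Phi(x,\hat\mu(x))\mu(x)\,dx+\hat S-S .
\]
By \eqref{Eq:Pilot} and \eqref{Eq:Gap}, replacing $\hat\mu$ by $\mu$ in the first two terms changes their difference by $O_P(\ell^\beta T^{-1/2})$. The error is therefore $T_1^{-1}\int_0^{T_1}f_B(Y_t)\,dt+o_P(T^{-1/2})$.

\medskip
(v) \emph{Conclusion.} We return to the law $P_{B,x_0}$. By \eqref{Eq:Mixing}, the integral of $f_B(X_t)$ over any time interval of length $s$ has second moment at most $C(s+1)$. Since $T_1/T\to1$, the averages of $f_B(X_t)$ over the main block and over $[0,T]$ differ by $o_P(T^{-1/2})$. This proves \eqref{Eq:Main} for the given $(\beta,M)$.

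For $j\ge2$, let $\hat\Psi_T^{(j)}$ be the estimator for $(\beta,M)=(1/j,j)$. Choose an increasing sequence $t_j\to\infty$ such that, for $T\ge t_j$, the supremum in \eqref{Eq:Main} for this estimator and class, with $\epsilon=1/j$, is at most $1/j$. Set $\hat\Psi_T=\hat\Psi_T^{(j)}$ for $t_j\le T<t_{j+1}$. Every $\Bcal(\beta,M)$ is contained in $\Bcal(1/j,j)$ for all large $j$, so $\hat\Psi_T$ satisfies \eqref{Eq:Main} for all $\beta$ and $M$.

The last assertion follows from the central limit theorem for additive functionals \cite{B82}. The limiting variance is $2\int f_Bu_B\mu_B=\int\psi_Bu_B=\sigma_B^2$. \qed

\begin{proof}[Proof of Corollary \ref{Cor:CI}]
Formula \eqref{Eq:Sigma} defines $\sigma$ as a function of the density $\mu_B$. By the Poincar\'e inequality and Condition \ref{Cond:Phi}, this function is continuous in the supremum norm on probability densities bounded away from zero and infinity. Let $\hat\sigma_T$ be its value at the histogram of block $0$, and set $\hat\sigma_T=0$ if the histogram vanishes somewhere. The histogram does not depend on $(\beta,M)$ and is uniformly consistent by step (i). Slutsky's lemma completes the proof.
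\end{proof}

\subsection{Auxiliary results}

The proof of Theorem \ref{Thm:Local} uses three lemmas. The first is geometric. A \emph{vertex} is a pair $v=(y,r)\in\R^d\times[0,\infty)$, and we call $r$ its radius. The function
\[
\dist\big((y,r),(y',r')\big)=\max(|y-y'|,r,r')
\]
satisfies the triangle inequality. Let $V$ be a nonempty finite labelled family of vertices, at most one of which has radius zero. Its \emph{tree weight} is
\[
w(V)=\max_{\mathcal T}\prod_{\{v,v'\}\in\mathcal T}\dist(v,v')^{-d},
\]
where the maximum is over spanning trees of $V$. A single vertex has weight one.

\begin{lemma}\label{Lem:Tree}
The following hold, with constants depending only on $d$ and the size of $V$.
\begin{enumerate}
\item[(a)] Let $v$ be an additional vertex and $\delta=\min_{v'\in V}\dist(v,v')$. Then
\[
\delta^{-d}w(V)\le w(V\cup\{v\})\le C\delta^{-d}w(V).
\]
\item[(b)] If $0<r\le K$ and the points of $V$ lie in the ball $\{|y|\le K\}$, then
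\[
\int_{|y|\le K}w\big(V\cup\{(y,r)\}\big)\,dy\le C\big(1+\log(K/r)\big)w(V).
\]
\item[(c)] For any $v_0\in V$ there is an enumeration $v_0,v_1,\dots,v_q$ of $V$ such that
\[
w(V)\le C\prod_{i=1}^q\dist(v_{i-1},v_i)^{-d}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $v'\in V$ be nearest to $v$. Attaching $v$ to $v'$ gives the lower bound. For the upper bound, take a spanning tree of $V\cup\{v\}$. Delete the first edge on the path from $v$ to $v'$, which has length at least $\delta$. Replace every other edge $\{v,v''\}$ by $\{v',v''\}$. The result is a spanning tree of $V$, and $\dist(v',v'')\le\delta+\dist(v,v'')\le2\dist(v,v'')$.

(b) By (a), the integrand is at most $Cw(V)\sum_{(y',r')\in V}\max(|y-y'|,r)^{-d}$. Integrate in $y$.

(c) We use induction on the size of $V$. Choose a closest pair $v,v'$ of vertices, labelled so that $v\ne v_0$. By (a), $w(V)\le C\dist(v,v')^{-d}w(V\setminus\{v\})$. Enumerate $V\setminus\{v\}$ by the induction hypothesis, and insert $v$ immediately after $v'$. If $v'$ had a successor $v''$, then $\dist(v,v'')\le\dist(v,v')+\dist(v',v'')\le2\dist(v',v'')$. The claim follows.
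\end{proof}

The second lemma expands the transition kernel in powers of $a$. Let $R_r(x,\cdot)$ be the law under $P_x^{1+a}$ of the position at an independent exponential time with mean $2r^2$. Let $G$ be the convolution kernel of $(1-\Delta)^{-1}$. It is positive, smooth away from the origin, and bounded below on bounded sets. Moreover
\begin{equation}\label{Eq:Bessel}
|\nabla^jG(x)|\le C|x|^{-d}e^{-|x|/2},\qquad x\ne0,\quad j=0,1,2 .
\end{equation}
Put $\Dcal u=(u,\nabla u)$ and $e=(1,0,\dots,0)^\top\in\R^{1+d}$. The operator
\[
\Pi=\Dcal(1-\Delta)^{-1}\Dcal^*
\]
is the orthogonal projection of $L^2(\R^d,\R^{1+d})$ onto the range of $\Dcal$. It is convolution with a matrix of derivatives of $G$ of order at most two. We write $\Pi_r$ for its rescaled version, and define the operators
\begin{equation}\label{Eq:Rn}
R_r^{(0)}=e^\top\Pi_re,\qquad
R_r^{(n)}=e^\top\big[(-\Pi_ra)^n\Pi_r+(-\Pi_ra)^{n-1}\Pi_ra\big]e,\quad n\ge1,
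\end{equation}
where $a$ acts by multiplication. Thus $R_r^{(0)}(x,dx')=G_r(x-x')\,dx'$. For a signed kernel $R$, let $\|R\|=\sup_x|R|(x,\R^d)$.

\begin{lemma}\label{Lem:Resolvent}
Let $0<\beta<1$. There is a constant $C=C(d,\beta)\ge1$ such that the following hold whenever $\epsilon=\|a(r\,\cdot)\|_{C^\beta}\le1/(2C)$.
\begin{enumerate}
\item[(a)] The $R_r^{(n)}$ are signed kernels with $\|R_r^{(n)}\|\le(C\epsilon)^n$, and $R_r=\sum_{n\ge0}R_r^{(n)}$.
\item[(b)] Let $0<h<1/4$ and $L\ge\log(1/h)$. There is a matrix-valued function $\tilde\Pi$, not depending on $a$ or $r$, with
\[
|\tilde\Pi(x)|\le C\max(|x|,h)^{-d}\,\1\{|x|\le L\},
\]
such that replacing every $\Pi_r$ in \eqref{Eq:Rn} by convolution with $\tilde\Pi_r$ changes $R_r^{(n)}$ by at most $(CL)^{n+1}(h^\beta+e^{-L/2})$ in norm.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling we may take $r=1$. The entries of $\Pi$ are Fourier multipliers with smooth symbols of order zero, and those of $\Pi e$ have order at most $-1$. Hence (see \cite[Section VI.5]{St93})
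\begin{equation}\label{Eq:Schauder}
\|\Pi U\|_{C^\beta}\le C\|U\|_{C^\beta},\qquad\|\Pi eg\|_{C^\beta}\le C\|g\|_\infty .
\end{equation}
Since $C^\beta$ is an algebra, $\|R_1^{(n)}g\|_{C^\beta}\le(C\epsilon)^n\|g\|_\infty$ for $n\ge1$. The Riesz representation theorem gives the kernels and their bounds.

Let $g$ be continuous with compact support. The resolvent $u=R_1g$ is the $H^1$ solution of $\Dcal^*((1+a)\Dcal u)=(1+a)g$. Applying $\Dcal(1-\Delta)^{-1}$ shows that $U=\Dcal u$ satisfies
\[
U+\Pi aU=\Pi e(1+a)g .
\]
The Neumann series for this equation converges both in $L^2$ and in $C^\beta$. Collecting terms of equal degree in $a$ gives $u=\sum_nR_1^{(n)}g$ almost everywhere. Both sides are continuous, so (a) follows.

For (b), let $\mathfrak m$ be a smooth probability density supported in the unit ball, and set
\[
\tilde\Pi(x)=(\Pi*\mathfrak m_h)(x)\,\1\{|x|\le L\}.
\]
The symbol of $\Pi$ is bounded, so $|\Pi*\mathfrak m_h|\le Ch^{-d}$. For $|x|\ge2h$ we use \eqref{Eq:Bessel}. This gives the stated bound on $\tilde\Pi$, together with $\|\tilde\Pi\|_{L^1}\le CL$ and
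\[
\|\Pi U-\tilde\Pi*U\|_\infty\le Ch^\beta\|\Pi U\|_{C^\beta}+Ce^{-L/2}\|U\|_\infty .
\]
Replace the factors $\Pi$ in \eqref{Eq:Rn} one at a time, from left to right. In each resulting difference, the factors to the left are bounded on $L^\infty$ by $CL$. The function $U$ produced by the factors to the right, and also $\Pi U$, are controlled by \eqref{Eq:Schauder}. Summing the differences proves (b).
\end{proof}

The third lemma constructs a \emph{probe}. This is a weight on two consecutive steps whose response vanishes at order zero, and at first order is a band-pass filter applied to $a$.

\begin{lemma}\label{Lem:Probe}
There are $\chi,\zeta\in C_c^\infty(\R^d)$ with disjoint supports, and Schwartz functions $\theta,\tilde\theta,\varphi$, such that
\[
\int\chi=\int\varphi=1,\qquad\int\zeta=0,\qquad\varphi_{1/2}-\varphi=\tilde\theta*\theta .
\]
For all $a\in C^\beta(\R^d)$, $y\in\R^d$ and $r>0$, they satisfy
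\begin{equation}\label{Eq:Probe}
\iint\frac{\chi_r(x-y)\zeta_r(x'-y)+\zeta_r(x-y)\chi_r(x'-y)}{G_r(x-x')}\,R_r^{(1)}(x,dx')\,dx=(\theta_r*a)(y).
\end{equation}
\end{lemma}

\begin{proof}
By scaling and translation, take $r=1$ and $y=0$. We may assume that $a$ is smooth with bounded derivatives, since both sides of \eqref{Eq:Probe} are continuous in $\|a\|_{C^{\beta/2}}$. Write $G$ also for the operator $(1-\Delta)^{-1}$. Then $R_1^{(1)}=Ga-G(a-\nabla\cdot a\nabla)G$. The identity $2\nabla\cdot(a\nabla u)=\Delta(au)+a\Delta u-(\Delta a)u$ turns this into
\[
R_1^{(1)}=\tfrac12(Ga-aG)-\tfrac12G(\Delta a)G .
\]
The first term is antisymmetric and does not contribute to \eqref{Eq:Probe}. The left side of \eqref{Eq:Probe} is therefore $-\int\Theta\,\Delta a$, where
\[
\Theta(s)=\iint\frac{\chi(x)\zeta(x')}{G(x-x')}\,G(s-x)G(s-x')\,dx\,dx' .
\]
If $\chi$ and $\zeta$ have disjoint supports, the quotient is smooth and compactly supported, so $\Theta$ is a Schwartz function. Thus \eqref{Eq:Probe} holds with $\theta(s)=-(\Delta\Theta)(-s)$.

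We next arrange that
\[
\int\Theta=\iint\chi(x)\zeta(x')\frac{(G*G)(x-x')}{G(x-x')}\,dx\,dx'\ne0 .
\]
If $p_t$ is the kernel of $e^{t\Delta}$, then $G=\int_0^\infty e^{-t}p_t\,dt$ and $G*G=\int_0^\infty te^{-t}p_t\,dt$. As $|x|\to\infty$, every bounded range of $t$ contributes a vanishing fraction of $G(x)$. Hence $(G*G)(x)/G(x)\to\infty$. Take a smooth probability density $\chi$ supported in the unit ball and a unit vector $\mathbf e$, and put $\zeta=\chi(\cdot-3\mathbf e)-\chi(\cdot-K\mathbf e)$. Then $\int\Theta\ne0$ for large $K$.

The Fourier transform $\hat\theta$ now has no zeros in some punctured ball about the origin. Choose a real, even $\hat\varphi\in C_c^\infty$, equal to $1$ near the origin, such that $\hat\varphi(\cdot/2)$ is supported inside this ball. Define $\tilde\theta$ as the function with Fourier transform $(\hat\varphi(\xi/2)-\hat\varphi(\xi))/\hat\theta(\xi)$. This transform is smooth and compactly supported, so $\tilde\theta$ is a Schwartz function.
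\end{proof}

\subsection{Proof of Theorem \ref{Thm:Local}: local estimation of powers}

Throughout, $\|a\|_{C^\beta}\le\eta=L^{-D}$, and $h$ is the largest dyadic number with $h^\beta\le\eta^m$. Exponents $C$ never depend on $D$ or $L$. We take $L$ large, depending on $D$. Then constants and powers of $\log(L/h)=O(\log L)$ are absorbed by a factor $L$. Likewise, quantities that decay faster than every power of $L$ are at most $\eta^m$.

Let $o=(0,0)$, and associate with each $x\in\R^d$ the vertex $\underline x=(x,h^2)$. A \emph{form of degree $n$ and size $C$} is a functional
\[
Q(a)=\int A(x_1,\dots,x_n)\prod_{i=1}^na(x_i)\,dx,
\]
where $A$ is Borel, does not depend on $a$, and satisfies
\[
|A(x)|\le L^C\,w(o,\underline x_1,\dots,\underline x_n)\,\1\{\max_i|x_i|\le L^C\}.
\]
By Lemma \ref{Lem:Tree}(b), $\int|A|\le L^{C'}$ for some $C'$ depending only on $C$, $d$ and $n$.

A \emph{statistic of size $C$} is a family $F=(F_l)_{0\le l<m}$ with the properties listed in Theorem \ref{Thm:Local} other than \eqref{Eq:LocalBias}, with $C$ in place of $C_0$. For such a family we write
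\[
\langle F\rangle(a)=\sum_{l=0}^{m-1}\int E^aF_l(\omega;z)\prod_{j=1}^la(z_j)\,dz .
\]
Sums of at most $L^C$ forms of the same degree, or of at most $L^C$ statistics, are again forms or statistics, of a larger size. The next lemma is the main step.

\begin{lemma}\label{Lem:Step}
For every size $C_1$ there is a size $C_2=C_2(C_1,d,\beta,m)$ with the following property, for $D>C_2$ and large $L$. Let $Q$ be a form of size $C_1$ and degree $n$, where $2\le n<m$. Then there are a statistic $F$ and forms $Q_j$ of degree $j$, for $n<j<m$, all of size $C_2$, such that
\[
\Big|\langle F\rangle(a)-Q(a)-\sum_{n<j<m}Q_j(a)\Big|\le L^{C_2}\eta^m\qquad\text{whenever }\|a\|_{C^\beta}\le\eta .
\]
\end{lemma}

\begin{proof}
(i) \emph{Decomposition into scales.} Put $c(y,r)=(\theta_r*a)(y)$. By Lemma \ref{Lem:Probe} and telescoping,
\[
\varphi_{h/2}*a=\varphi*a+\sum_r\tilde\theta_r*c(\cdot,r),
\]
where the sum is over dyadic $r\in[h,1]$. We have $\|a-\varphi_{h/2}*a\|_\infty\le Ch^\beta$, and $\varphi,\tilde\theta$ are Schwartz functions. Hence, uniformly in $x$,
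\[
a(x)=\int_{|z-x|\le L}\varphi(x-z)a(z)\,dz+\sum_r\int_{|y-x|\le L}\tilde\theta_r(x-y)c(y,r)\,dy+O(\eta^m).
\]
Substitute this for each factor in $Q(a)$. Up to an error $L^C\eta^m$, we obtain a sum of at most $L^C$ terms
\begin{equation}\label{Eq:Piece}
\int A'(y;z)\prod_{i=1}^qc(y_i,r_i)\prod_{j=1}^la(z_j)\,dy\,dz,\qquad q+l=n .
\end{equation}
In each term the $r_i\in[h,1]$ are fixed dyadic numbers, and $A'$ vanishes unless all $|y_i|,|z_j|\le L^C$.

Put $v_i=(y_i,r_i)$. The function $\varphi$ is bounded, and $|\tilde\theta_{r_i}(x-y_i)|\le C\dist(\underline x,v_i)^{-d}$. The lower bound in Lemma \ref{Lem:Tree}(a), followed by $n$ applications of part (b), gives
\[
|A'(y;z)|\le L^C\int_{\max|x_i|\le L^C}w(o,\underline x_1,\dots,\underline x_n,v_1,\dots,v_q)\,dx\le L^Cw(o,v_1,\dots,v_q).
\]
If $q=0$, the term \eqref{Eq:Piece} equals $\langle F\rangle(a)$ for the statistic whose only nonzero member is $F_n=A'$. From now on we assume $q\ge1$.

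\medskip
(ii) \emph{Choice of an itinerary.} For each $y$, take the first enumeration of $(o,v_1,\dots,v_q)$ that starts at $o$ and satisfies Lemma \ref{Lem:Tree}(c). Partition the domain of $y$ according to this enumeration, and according to the dyadic ranges of the distances between its consecutive vertices. There are at most $L^C$ parts, and we treat each separately. After relabelling, we may assume that
\begin{equation}\label{Eq:Itinerary}
|A'(y;z)|\le L^C\prod_{i=1}^qu_i^{-d}\,\1\{|y_i-y_{i-1}|\le u_i\},\qquad\max(r_{i-1},r_i)\le u_i\le L^C .
\end{equation}
Here $y_0=0$, $r_0=0$, and the $u_i$ are fixed dyadic numbers.

\medskip
(iii) \emph{The statistic.} We use $3q$ steps, with scales
\[
(s_{3i-2},s_{3i-1},s_{3i})=(u_i,r_i,r_i),\qquad i=1,\dots,q .
\]
Step $3i-2$ is a travel step, and steps $3i-1$ and $3i$ form the $i$th probe. For points $x_1,\dots,x_{3q}$, with $x_0=0$, define
\begin{align*}
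\nu(x;z)&=\int A'(y;z)\prod_{i=1}^q\chi_{r_i}(x_{3i-2}-y_i)\,\zeta_{r_i}(x_{3i-1}-y_i)\,\chi_{r_i}(x_{3i}-y_i)\,dy,\\
f(x;z)&=\nu(x;z)\Big/\prod_{t=1}^{3q}G_{s_t}(x_t-x_{t-1}),
\end{align*}
with the convention $1/\infty=0$. To bound $\nu$, integrate $y_i$ against the first of its three factors, and bound the other two by $Cr_i^{-d}$. By \eqref{Eq:Itinerary} and the compact supports of $\chi$ and $\zeta$,
\[
|\nu(x;z)|\le L^C\prod_{t=1}^{3q}s_t^{-d}\,\1\{|x_t-x_{t-1}|\le Cs_t\}.
\]
Since $G$ is bounded below on bounded sets, it follows that
\begin{equation}\label{Eq:Bounded}
|f|\le L^C .
\end{equation}
No negative power of the probe scales appears in this bound. The reason is that the probe positions $y_i$ are averaged over, so the path is never asked to hit a small target fixed in advance.

Let $0=\tau_0<\tau_1<\dots<\tau_{3q}$ have independent exponential increments, with means $2s_t^2$. Choose $C'$ so that $\tau_{3q}>L^{C'}$ has probability at most $e^{-L}$. Averaging over these times only, put
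\[
F_l(\omega;z)=E_\tau\Big[f(\omega_{\tau_1},\dots,\omega_{\tau_{3q}};z)\,\1\{\tau_{3q}\le L^{C'}\}\Big],
\]
and let the other members of the family $F$ be zero. By the Markov property,
\[
E^aF_l(\omega;z)=\int f(x;z)\prod_{t=1}^{3q}R_{s_t}(x_{t-1},dx_t)+O(L^Ce^{-L}).
\]
We have $\|a(s_t\,\cdot)\|_{C^\beta}\le L^C\eta$, so Lemma \ref{Lem:Resolvent} applies once $D$ exceeds a fixed constant. Expanding each kernel gives a sum of terms
\begin{equation}\label{Eq:Term}
\int f(x;z)\prod_{t=1}^{3q}R_{s_t}^{(n_t)}(x_{t-1},dx_t),
\end{equation}
of degree $N=\sum_tn_t$ in $a$. By \eqref{Eq:Bounded}, the terms with $N\ge N_0$ contribute at most $L^C\eta^{N_0}$ in total, for each $N_0\le m$.

\medskip
(iv) \emph{Terms of degree at most $q$.} Insert the definition of $f$ into \eqref{Eq:Term} and fix $y$. Whenever $n_t=0$, the density of the $t$th kernel cancels the corresponding denominator in $f$. If $n_{3i-1}=n_{3i}=0$ for some $i$, then $x_{3i-1}$ appears only in $\zeta_{r_i}(x_{3i-1}-y_i)\,dx_{3i-1}$. The term then vanishes, because $\int\zeta=0$.

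Hence all terms with $N<q$ vanish. In particular $|E^aF_l(\omega;z)|\le L^C\eta$, so $F$ is a statistic. In a nonzero term with $N=q$, every travel step has degree zero, and every probe has degrees $(1,0)$ or $(0,1)$. For fixed $y$, the integral then factorises over the probes. By $\int\chi=1$ and \eqref{Eq:Probe}, the two possibilities for probe $i$ add up to $c(y_i,r_i)$. The terms of degree $q$ therefore sum to
\[
\int A'(y;z)\prod_{i=1}^qc(y_i,r_i)\,dy .
\]
Their contribution to $\langle F\rangle(a)$ is exactly \eqref{Eq:Piece}.

\medskip
(v) \emph{Terms of higher degree.} Terms with $N+l\ge m$ contribute at most $L^C\eta^m$ to $\langle F\rangle(a)$. There remain boundedly many terms with $q<N<m-l$. In each of them, replace every $\Pi_{s_t}$ by $\tilde\Pi_{s_t}$. By Lemma \ref{Lem:Resolvent}(b) and \eqref{Eq:Bounded}, the error is at most $L^C\eta^m$.

By \eqref{Eq:Rn}, the term becomes a bounded number of absolutely convergent integrals over chains of points starting at the origin. Each chain consists of $x_1,\dots,x_{3q}$ and the intermediate integration variables. Exactly $N$ distinct points of the chain carry a factor $a$. Since $h\le s_t\le L^C$, consecutive points $x,x'$ are linked by a matrix kernel satisfying
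\[
|\tilde\Pi_{s_t}(x-x')|\le C\max(|x-x'|,h^2)^{-d}\,\1\{|x-x'|\le L^C\}.
\]
The chain is a spanning tree. By \eqref{Eq:Bounded}, the integrand without its factors $a$ is thus at most $L^C$ times the tree weight of the family consisting of $o$ and the vertices $\underline x$ of the chain. Integrate out the points that carry no factor $a$, using Lemma \ref{Lem:Tree}(b). For each $z$ this leaves a form of degree $N$, with size independent of $z$.

Finally, multiply by $\prod_ja(z_j)$ and integrate over $|z_j|\le L^C$. Each $\underline z_j$ can be attached to $o$ by an edge of length at most $L^C$. By the lower bound in Lemma \ref{Lem:Tree}(a), the result is a form of degree $N+l>n$. Summing over all the pieces from steps (i) and (ii) proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Local}]
We claim that for every form $Q$ of degree $n$, $2\le n<m$, there is a statistic $F$ with $|\langle F\rangle(a)-Q(a)|\le L^C\eta^m$. Here $C$ and the size of $F$ depend only on $d,\beta,m$ and the size of $Q$, and $D$ is assumed to exceed a constant of the same kind. For $n=m-1$ this is Lemma \ref{Lem:Step}. For smaller $n$, apply that lemma and subtract the statistics for $Q_{n+1},\dots,Q_{m-1}$, which exist by downward induction on the degree.

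Now let $Q(a)$ be the $k$th power of the average of $a$ over the ball $\{|x|\le h^2\}$. Its kernel is $Ch^{-2dk}\1\{\max_i|x_i|\le h^2\}$. The tree that joins every $\underline x_i$ to $o$ shows that $Q$ is a form of degree $k$ and size $1$. Also $|Q(a)-a(0)^k|\le Ch^{2\beta}\le C\eta^m$. The claim applied to $Q$ gives the theorem.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Gauss}: the Gaussian shift experiment}

By Theorem \ref{Thm:Main} and Example \ref{Ex:Power}, the diffusion experiment admits an estimator of $\int B^2$ whose error is $O_P(T^{-1/2})$, uniformly over $\Bcal(\beta,M)$. Reject when this estimator exceeds $T^{-\gamma}/2$. Since $\gamma<1/2$, both error probabilities tend to zero.

For \eqref{Eq:White}, fix a nonzero $g\in C_c^\infty((0,1)^d)$ with $\int g=0$. For an integer $n$ and signs $\varsigma_i$, define
\[
B_\varsigma(x)=cn^{-\beta}\sum_{i\in\{0,\dots,n-1\}^d}\varsigma_i\,g(nx-i).
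\]
For small $c>0$ these potentials lie in $\Bcal(\beta,M)$, and $\int B_\varsigma^2=c^2\|g\|_{L^2}^2n^{-2\beta}$. Take the largest $n$ for which this is at least $T^{-\gamma}$, so that $n$ is of order $T^{\gamma/(2\beta)}$.

The gradients of the $n^d$ summands are orthogonal. Each has squared $L^2$-norm $t/T$, where $t=CTn^{2-2\beta-d}$. The chi-square divergence of the uniform mixture over $\varsigma$ from the law under $B=0$ is therefore
\[
(\cosh t)^{n^d}-1\le\exp\big(CT^2n^{4-4\beta-d}\big)-1 .
\]
This tends to zero because $\gamma>4\beta/(4\beta+d-4)$. The sum of the error probabilities of any test is thus at least $1-o(1)$. Asymptotically equivalent experiments have asymptotically equal minimax testing risks, which gives the last assertion. \qed

\end{document}
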